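\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{enumerate,amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\law}{\mathcal{L}}
\newcommand{\dtv}{d_{\rm TV}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Edir}{E_{\rm dir}}
\newcommand{\rhoken}{\rho_{\rm Ken}}
\newcommand{\rhospe}{\rho_{\rm Spe}}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Poi}{Poi}
\DeclareMathOperator{\CPoi}{CPoi}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Sharp conditions and error bounds for bidegree distributions on Bernoulli random graph superpositions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A network with overlapping communities can be modeled as a union of $m$ independent Bernoulli random graphs, called layers, placed at random among $n$ nodes. For $m$ proportional to $n$, Bloznelis, Karjalainen and Leskel\"a derived a limiting formula for the joint degree distribution of adjacent nodes. We prove that, when the layer types converge weakly, this formula holds if and only if the mean number of links per layer converges to that of the limiting type distribution. We also give necessary and sufficient conditions for the convergence of moments of any order, and for the convergence of the empirical distribution of a single graph. The latter confirms a conjecture of those authors. An explicit total variation bound is obtained for all $n$ and $m$. When the limiting degree has a finite mean and an infinite third moment, the assortativity tends to one. For a class of power laws with infinite mean, the empirical distribution has a random scaling limit.
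\end{abstract}

\section{Introduction}

\paragraph{Overview and objectives.}
Well-connected members of a social network tend to be linked to each other \cite{Newman}. Overlapping communities offer a simple explanation: adjacent nodes usually share a community, and a large dense community raises both of their degrees. A tractable model of this mechanism is a superposition of $m$ independent Bernoulli random graphs of varying size and strength on random subsets of $n$ nodes \cite{BL}. Bloznelis, Karjalainen and Leskel\"a \cite[Theorem 1]{BKL} identified the limit of its bidegree distribution, the joint law of the degrees at the two ends of a link. They assumed that the layers are identically distributed, and that both the mean layer size and the mean number of links per layer converge. Their theorem concerns an average over all outcomes of the graph, and they conjectured that a single outcome has the same limit under mild conditions \cite[Section 5]{BKL}. The objective here is to determine exactly when these limits are valid and how accurate they are.

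\paragraph{Main contributions.}
The main result (Theorem~\ref{the:Main}) replaces the sufficient conditions of \cite[Theorem 1]{BKL} by necessary and sufficient ones. It covers the model distribution, the empirical distribution, and moments of every positive order. The layers need not be identically distributed, and their limiting mean size may be infinite. Theorem~\ref{the:Bound} gives error bounds for finite networks, with no relation imposed between $m$ and $n$. Theorem~\ref{the:Infinite} treats power laws with infinite mean degree, which are excluded in \cite{BKL}. Theorems~\ref{the:Assortativity} and~\ref{the:Rank} give the limits of the correlation coefficients, including Pearson's coefficient when the third moment of the degree is infinite.

\paragraph{Related work.}
The limiting formula, and the idea of separating out the layer that produces a given link, are due to \cite{BKL}. Averaged layer type distributions and the limiting degree distribution come from \cite{BL}. Unit strengths give the passive random intersection graph, whose assortativity was computed in \cite{BJK}. For that graph Kurauskas \cite{Kurauskas} proved local convergence in probability, together with an optimal degree moment criterion for subgraph counts. His results yield the empirical bidegree limit for identically distributed layers of unit strength and, under a third moment condition, the empirical assortativity. Local convergence for a configuration-type model with connected communities of finite mean size is proved in \cite{HKV}. P\u{a}tularu and van der Hoorn \cite{PH} deduce limits of degree correlations from local convergence and uniform integrability. These results give no error bounds, and they do not show that convergence of the bidegree distribution alone forces a moment condition. Error bounds for joint hyperedge degrees in random hypergraphs appear in \cite{ZXR}. Random limits caused by heavy tails are known for Pearson's coefficient in other models \cite{HL}, for clustering coefficients \cite{BK}, and for subgraph counts in the present model \cite{BKL2}.

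\subsection{Notations}

\paragraph{Sets and graphs.}
We write $[n]=\{1,\dots,n\}$, $\Z_+=\{0,1,\dots\}$, and $(x)_r=x(x-1)\cdots(x-r+1)$. Indicators are written $1(\cdot)$. A \emph{directed link} of a graph $G$ is an ordered pair of adjacent nodes, and $\Edir(G)$ is the set of these. We put $\deg_G(i)=0$ for $i\notin V(G)$.

\paragraph{Probability.}
The law of $\xi$ is $\law(\xi)$, and $\dtv(f,g)=\sup_A|f(A)-g(A)|$. On $\Z_+^d$, weak convergence is the same as convergence in $\dtv$. For a finite measure $\sigma$ on $\Z_+^d\setminus\{0\}$, the compound Poisson distribution $\CPoi(\sigma)$ is the law of the sum of the points of a Poisson process with intensity $\sigma$. The symbols $\otimes$ and $\ast$ stand for product and convolution, and $O_\pr$, $o_\pr$ for orders in probability.

\section{Assortativity and bidegree distributions}

\subsection{Empirical quantities}
For a finite graph $G$ and $\phi:\Z_+^2\to\R$, let
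\[
 \Sigma_\phi(G)=\sum_{(i,j)\in\Edir(G)}\phi(\deg_G(i),\deg_G(j)),
\]
so that $\Sigma_1(G)=2|E(G)|$. The \emph{empirical bidegree distribution} $f_G^{(2)}$ is given by $\int\phi\,df^{(2)}_G=\Sigma_\phi(G)/\Sigma_1(G)$. If $G$ has no links, we take it to be the point mass $\delta_{(0,0)}$. For a symmetric law $f$ on $\Z_+^2$, let $\Cor(f)$ be the Pearson correlation of its two coordinates. Then $\Cor(f_G^{(2)})$ is the \emph{empirical assortativity}. Correlations of degenerate variables are set to zero.

\subsection{Model quantities}
Let $G$ be an exchangeable random graph on $[n]$. Its \emph{model bidegree distribution} $f_2$ is the conditional law of $(\deg_G(1),\deg_G(2))$ given $\{1,2\}\in E(G)$. Equivalently,
\begin{equation}\label{eq:Ratio}
 \int\phi\,df_2=\frac{\E\Sigma_\phi(G)}{\E\Sigma_1(G)}.
\end{equation}
The \emph{model assortativity} is $\Cor(f_2)$.

\section{Random graph superposition model}

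Let $n\ge2$. Layer $k\in[m]$ has a random \emph{type} $(X_{n,k},Y_{n,k})\in\{0,\dots,n\}\times[0,1]$, consisting of a size and a strength. Given the type, the layer occupies a uniformly random set of $X_{n,k}$ nodes of $[n]$, and links each pair of them independently with probability $Y_{n,k}$. Different layers, together with their types, are independent. The graph $G_n$ on $[n]$ is the union of the layers. Its model and empirical bidegree distributions are denoted by $f_{2,n}$ and $\hat f_{2,n}$.

The types may have different laws, and may be deterministic. The averaged and the empirical type distributions are
\[
 P^{(n)}=\frac1m\sum_{k=1}^m\law(X_{n,k},Y_{n,k}),
 \qquad
 \hat P^{(n)}=\frac1m\sum_{k=1}^m\delta_{(X_{n,k},Y_{n,k})}.
\]
For a law $P$ on $\Z_+\times[0,1]$ and a real $p>0$, put
\[
 P_{rs}=\int(x)_ry^s\,dP,
 \qquad
 M_p(P)=\int_{x\ge2}(x)_2y\,\big((x-2)y\big)^p\,dP.
\]
Thus $\frac12P_{21}$ is the mean number of links in a layer whose type has law $P$.

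Let $\mu>0$ and $0<P_{21}<\infty$. Define $\lambda=\mu P_{21}$ and the link-biased type distribution $Q(dx,dy)=(x)_2y\,P(dx,dy)/P_{21}$. Let $(X',Y')$ have law $Q$, and given $(X',Y')$ let $D_1',D_2'$ be independent $\Bin(X'-2,Y')$ variables. Let $\bar f_1=\CPoi(\nu)$, where
\begin{equation}\label{eq:nu}
 \nu(s)=\mu\int x\Bin(x-1,y)(s)\,dP=\frac{\lambda}{s}\,\pr(D_1'=s-1),\qquad s\ge1.
\end{equation}
For $P_{10}<\infty$ this is the limiting degree distribution of \cite{BL}, written without its zero increments. The mass of $\nu$ is at most $\lambda$, so the definition also makes sense when $P_{10}=\infty$.

\section{Main results}

\subsection{Bidegree distribution}

The limit found in \cite{BKL} is
\begin{equation}\label{eq:Limit}
 \bar f_2=\law(1+D_1+D_1',\,1+D_2+D_2'),
\end{equation}
where $D_1$, $D_2$, $(D_1',D_2')$ are independent and $D_1,D_2$ have law $\bar f_1$.

\begin{theorem}\label{the:Main}
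Assume that $m/n\to\mu\in(0,\infty)$ and $P^{(n)}\to P$ weakly, where $0<P_{21}<\infty$.
\begin{enumerate}[(i)]
\item $f_{2,n}\to\bar f_2$ weakly if and only if $P^{(n)}_{21}\to P_{21}$.

\item $\dtv(\hat f_{2,n},\bar f_2)\to0$ in probability if and only if $\hat P^{(n)}_{21}\to P_{21}$ in probability. Both hold whenever $P^{(n)}_{21}\to P_{21}$.

\item Let $p>0$. Then
\[
 \int\phi\,df_{2,n}\to\int\phi\,d\bar f_2\in\R
 \quad\text{for all $\phi$ with }\sup_{s,t}\frac{|\phi(s,t)|}{1+s^p+t^p}<\infty
\]
if and only if $P^{(n)}_{21}\to P_{21}$ and $M_p(P^{(n)})\to M_p(P)<\infty$. In that case also $\int\phi\,d\hat f_{2,n}\to\int\phi\,d\bar f_2$ in probability for these $\phi$. For integer $p$, the condition on $M_p$ may be replaced by $P^{(n)}_{p+2,p+1}\to P_{p+2,p+1}<\infty$.
\end{enumerate}
If instead $P_{21}=\infty$, then $f_{2,n}(s,t)\to0$ for all $s,t$.
\end{theorem}

In comparison, \cite[Theorem 1]{BKL} consists of the ``if'' parts of (i), and of (iii) for $f_{2,n}$ with $p=2$, for identically distributed layers with $P^{(n)}_{10}\to P_{10}<\infty$. That assumption excludes, for example, sizes with probabilities of order $x^{-\alpha}$ and strengths $x^{-\beta}$, where $1<\alpha\le2$ and $\alpha+\beta>3$. Theorem~\ref{the:Main} covers these types.

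Necessity in (i) is not a matter of tightness. Surplus links may sit in large weak layers, even layers with order $n$ nodes, while the degrees remain stochastically bounded. The proof shows that no such surplus can reproduce $\bar f_2$. Large weak layers contribute mixed Poisson degrees, whose joint generating functions are convex, whereas that of $(D_1',D_2')$ is convex only in a trivial case.

The next result concerns a single finite network with $P^{(n)}_{21}>0$. Let $\lambda_n$, $Q_n$, $\nu_n$, $\bar f_{1,n}$, $\bar f_{2,n}$ be defined as above with $(m/n,P^{(n)})$ in place of $(\mu,P)$. Put
\[
 \eps_n=\int\min\Big\{1,\frac{(x)_2y}{n}\Big\}\,Q_n(dx,dy).
\]
This is small when the layer producing a typical link has far fewer than $n$ links.

\begin{theorem}\label{the:Bound}
The following hold for all $n\ge2$, $m\ge1$ and all layer type laws with $P^{(n)}_{21}>0$.
\begin{enumerate}[(i)]
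\item $\displaystyle \dtv(f_{2,n},\bar f_{2,n})\le(2+9\lambda_n)\,\eps_n+\frac{\lambda_n(6+\lambda_n)}{n-1}$.

\item If $\Lambda^{-1}\le\lambda_n\le\Lambda$, then for every $\phi:\Z_+^2\to[0,1]$,
\[
 \E\Big|\int\phi\,d\hat f_{2,n}-\int\phi\,d\bar f_{2,n}\Big|\le C\sqrt{\eps_n+n^{-1}},
\]
where $C$ depends only on $\Lambda$.
\end{enumerate}
\end{theorem}

If $\lambda_n$, $1/\lambda_n$ and $\int(x)_2y\,dQ_n$ are bounded, the two errors are $O(n^{-1})$ and $O(n^{-1/2})$. The order $n^{-1}$ cannot be improved. Indeed, for $m=2n$ layers of type $(2,1)$ we have $\bar f_{2,n}(1,1)=e^{-8}$, whereas, with $N=\binom n2$,
\[
 f_{2,n}(1,1)=\frac{(1-\frac{2n-4}N)^m-(1-\frac{2n-3}N)^m}{1-(1-\frac1N)^m}
 =e^{-8}\Big(1-\frac4n+O(n^{-2})\Big).
\]

The power laws in \cite[Theorem 2]{BKL} have exponents with $\alpha>2$ and $\alpha+\beta>3$. When $\alpha+\beta<3$, we have $P_{21}=\infty$, and a few layers carry most of the links. The empirical distribution then stays random in the limit.

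\begin{theorem}\label{the:Infinite}
Let $m/n\to\mu\in(0,\infty)$. Let each layer size be distributed as $\min\{X,n\}$, where $X\ge1$ and $\pr(X=x)=(a+o(1))x^{-\alpha}$, and let $Y_{n,k}=\min\{1,bX_{n,k}^{-\beta}\}$. Assume that $a,b>0$, $\alpha>2$, $\beta\ge0$, $\alpha+\beta<3$, and that $b\le1$ if $\beta=0$. Put
\[
 x_n=\Big(\frac{am}{\alpha-1}\Big)^{1/(\alpha-1)},\qquad t_n=bx_n^{1-\beta},\qquad \zeta_j=\tau_j^{-1/(\alpha-1)},
\]
where $\tau_1<\tau_2<\cdots$ are the points of a unit-rate Poisson process on $(0,\infty)$. Then for every bounded continuous $\phi:\R^2\to\R$,
\[
 \int\phi\Big(\frac s{t_n},\frac t{t_n}\Big)\hat f_{2,n}(ds,dt)
 \ \to\
 \frac{\sum_j\zeta_j^{2-\beta}\phi(\zeta_j^{1-\beta},\zeta_j^{1-\beta})}{\sum_j\zeta_j^{2-\beta}}
 \quad\text{in distribution.}
\]
\end{theorem}

The limit is a random measure on the diagonal. Its weights have the Poisson--Dirichlet law with parameters $(\frac{\alpha-1}{2-\beta},0)$ \cite{PY}.

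\subsection{Assortativity}

The formula in (i) below was obtained for the model assortativity in \cite[Theorem 3]{BKL}. Parts (ii) and (iii) concern regimes where that formula is undefined.

\begin{theorem}\label{the:Assortativity}
In (i) and (ii), assume that $m/n\to\mu\in(0,\infty)$, $P^{(n)}\to P$ weakly, and $P^{(n)}_{21}\to P_{21}\in(0,\infty)$. Limits of random quantities are in probability.
\begin{enumerate}[(i)]
\item If $P^{(n)}_{43}\to P_{43}<\infty$, then $\Cor(f_{2,n})$ and $\Cor(\hat f_{2,n})$ converge to
\[
 \frac{P_{21}(P_{43}+P_{33})-P_{32}^2}{P_{21}(P_{43}+P_{32})-P_{32}^2+\mu P_{21}^2(P_{21}+P_{32})}.
\]
\item If $P_{43}=\infty$, then $\Cor(f_{2,n})\to1$ and $\Cor(\hat f_{2,n})\to1$.
\item Under the assumptions of Theorem~\ref{the:Infinite}, $\Cor(\hat f_{2,n})\to1$.
\end{enumerate}
\end{theorem}

\subsection{Rank correlations}

By Theorem~\ref{the:Assortativity}:(ii), the limit of Pearson's coefficient does not distinguish between models with $P_{43}=\infty$. This motivates the use of ranks. Let $(U_1,U_2)$ and $(V_1,V_2)$ be independent with a symmetric law $f$, and let $r_f(s)=\pr(U_1<s)+\frac12\pr(U_1=s)$. Following \cite{BKL}, the Kendall and Spearman coefficients are
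\begin{align*}
 \rhoken(f)&=\Cor\big(\sgn(U_1-V_1),\sgn(U_2-V_2)\big),\\
 \rhospe(f)&=\Cor\big(r_f(U_1),r_f(U_2)\big).
\end{align*}

\begin{theorem}\label{the:Rank}
Under the assumptions of Theorem~\ref{the:Main}, let $\rho\in\{\rhoken,\rhospe\}$. If $P^{(n)}_{21}\to P_{21}$, then $\rho(f_{2,n})\to\rho(\bar f_2)$. If $\hat P^{(n)}_{21}\to P_{21}$ in probability, then $\rho(\hat f_{2,n})\to\rho(\bar f_2)$ in probability.
\end{theorem}

\section{Discussion}

The validity of the formula \eqref{eq:Limit} is decided by one quantity, the number of links per layer. We add three remarks.

(i) The conditions in Theorem~\ref{the:Main}:(i) and (ii) are different. Take a model satisfying both, and replace each layer independently by the complete graph on $[n]$ with probability $n^{-2}$. With probability tending to one nothing changes, so $\hat f_{2,n}$ still converges to $\bar f_2$. But now $P^{(n)}_{21}\to P_{21}+1$, so $f_{2,n}$ does not.

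(ii) Theorem~\ref{the:Bound} reaches beyond the regime $m=\Theta(n)$. For uniformly bounded layer sizes, the bound in its part (i) vanishes whenever $m=o(n^{3/2})$. The term with $\eps_n$ cannot be omitted. For one layer of type $(n,1/n)$, the marginals of $f_{2,n}$ tend to the law of $1+\Poi(1)$, while those of $\bar f_{2,n}$ contain a further nonvanishing compound Poisson summand.

(iii) The boundary case $\alpha+\beta=3$ of Theorem~\ref{the:Infinite} is not treated here. Neither is the limit law of the fluctuations bounded in Theorem~\ref{the:Bound}:(ii).

\section{Proofs}

Theorem~\ref{the:Bound} is proved first, because the other results rely on it. We denote the layers by $H_k$ and their types by $(X_k,Y_k)$, and write
\[
 Z_k=(X_k)_2Y_k,\quad d_{ik}=\deg_{H_k}(i),\quad \xi_k=(d_{1k},d_{2k}),\quad S_i=\sum_kd_{ik}.
\]
We abbreviate $\Sigma_\phi=\Sigma_\phi(G_n)$. A given pair is linked in $H_k$ with probability $p_k=\E Z_k/(n)_2$. We have $\E S_i=\lambda_n$, and we set $\pi_n=\sum_kp_k=\lambda_n/(n-1)$. Since
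\begin{equation}\label{eq:LinkProb}
 \tfrac12\min\{\pi_n,1\}\le1-e^{-\pi_n}\le\pr(\{1,2\}\in E(G_n))\le\pi_n,
\end{equation}
it follows that
\begin{equation}\label{eq:Links}
 \tfrac n2\min\{\lambda_n,n-1\}\le\E\Sigma_1\le n\lambda_n.
\end{equation}

\subsection{Proof of Theorem~\ref{the:Bound}:(i)}

Two standard estimates are needed. If $\eta_k$ are independent random vectors in $\Z_+^d$ and $\sigma(u)=\sum_k\pr(\eta_k=u)$ for $u\ne0$, then Le Cam's inequality \cite{LeCam} states that
\begin{equation}\label{eq:LeCam}
 \dtv\Big(\law\Big(\sum_k\eta_k\Big),\CPoi(\sigma)\Big)\le\sum_k\pr(\eta_k\ne0)^2.
\end{equation}
Also, letting two Poisson processes share a part with intensity $\min\{\sigma,\sigma'\}$ gives
\begin{equation}\label{eq:CP}
 \dtv(\CPoi(\sigma),\CPoi(\sigma'))\le\|\sigma-\sigma'\|_1.
\end{equation}

We plant the link $\{1,2\}$ by the usual construction for size-biasing a sum \cite{AGK}. Independently of all layers, choose an index $K$ with $\pr(K=k)=p_k/\pi_n$. Given $K=k$, sample a new layer $H^\circ$, with type $(X^\circ,Y^\circ)$, from the law of layer $k$ conditioned on $\{1,2\}\in E(H_k)$. Then for bounded $\psi$,
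\begin{equation}\label{eq:Type}
 \lambda_n\E[\psi(X^\circ,Y^\circ)1(K=k)]=n^{-1}\E[Z_k\psi(X_k,Y_k)].
\end{equation}
In particular $(X^\circ,Y^\circ)$ has law $Q_n$. Given $K$ and this type, the variables $B_i=\deg_{H^\circ}(i)-1$, $i=1,2$, are independent and $\Bin(X^\circ-2,Y^\circ)$-distributed. Put $\Theta=(X^\circ-2)Y^\circ$ and $\theta_n=\E\Theta=\E B_1$.

Now replace $H_K$ by $H^\circ$ in the list of layers. Let $N^\circ\ge1$ be the number of layers in the new list that link $\{1,2\}$, and let $D_i^\circ$ be the degree of $i$ in their union. With $T_i=1+B_i+\sum_{k\ne K}d_{ik}$, we have
\begin{equation}\label{eq:Sandwich}
 1+B_i\le D_i^\circ\le T_i\le1+B_i+S_i,\qquad i=1,2.
\end{equation}

\begin{lemma}\label{lem:Plant}
For all $\psi:\Z_+^2\to[0,\infty)$ and $p>0$,
\begin{gather}
 \E[\psi(D_1^\circ,D_2^\circ)1(N^\circ=1)]\le\int\psi\,df_{2,n}\le(1+\pi_n)\E\psi(D_1^\circ,D_2^\circ),\label{eq:Compare}\\
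 \dtv(f_{2,n},\law(D_1^\circ,D_2^\circ))\le\pi_n,\label{eq:TV0}\\
 \dtv(f_{2,n},\law(T_1,T_2))\le\pi_n(3+\lambda_n+2\theta_n),\label{eq:TV1}\\
 \E S_1^{p+1}=\lambda_n\E T_1^p.\label{eq:SizeBias}
\end{gather}
Moreover, $\pr(N^\circ>1\mid K,H^\circ)\le\pi_n$.
\end{lemma}

\begin{proof}
Let $N$ be the number of original layers that link $\{1,2\}$. By construction, the law of the new list has density $N/\pi_n$ with respect to the law of the original list. Hence
\[
 \int\psi\,df_{2,n}=\frac{\E[\psi(D_1^\circ,D_2^\circ)/N^\circ]}{\E[1/N^\circ]}.
\]
We have $\E[N^\circ-1\mid K,H^\circ]\le\pi_n$. This gives the last claim and, by Jensen's inequality, $(1+\pi_n)^{-1}\le\E[1/N^\circ]\le1$. Now \eqref{eq:Compare} follows, and its left inequality applied to indicators gives \eqref{eq:TV0}.

If $D_1^\circ\ne T_1$, some pair $\{1,j\}$ is linked in two layers of the new list. This happens for $H^\circ$ and another layer with probability at most $(1+\theta_n)\pi_n$. It happens for two other layers with probability at most $(n-1)\sum_{k<l}p_kp_l\le\lambda_n\pi_n/2$. Adding the same bounds for node 2 to \eqref{eq:TV0} gives \eqref{eq:TV1}. Finally, exchangeability gives $\E S_1^{p+1}=(n-1)\E[NS_1^p]=(n-1)\pi_n\E T_1^p$.
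\qed
\end{proof}

We turn to the theorem. Let $U_k=\min\{1,Z_k/n\}$. Then
\begin{equation}\label{eq:U}
 \sum_k\E Z_kU_k=n\lambda_n\eps_n,\qquad\sum_k\E U_k^2\le\lambda_n\eps_n.
\end{equation}
Given the type $(x,y)$ of layer $k$, with $x\ge2$, the event $d_{1k}>0$ has probability at most $\frac xn\min\{1,(x-1)y\}\le U_k$. The event that $d_{1k},d_{2k}>0$ but $\{1,2\}\notin E(H_k)$ has conditional probability
\[
 \frac{(x)_2}{(n)_2}(1-y)\big(1-(1-y)^{x-2}\big)^2\le U_k^2.
\]
Therefore $\pr(\xi_k\ne0)\le2\E U_k$, and
\[
 b_n:=\sum_k\pr(d_{1k}>0,d_{2k}>0)\le\pi_n+\lambda_n\eps_n.
\]

Let $\sigma(u)=\sum_k\pr(\xi_k=u)$ for $u\ne0$, and let $\sigma'=\nu_n\otimes\delta_0+\delta_0\otimes\nu_n$. Then $\CPoi(\sigma')=\bar f_{1,n}\otimes\bar f_{1,n}$. By \eqref{eq:nu}, $\nu_n(s)=\sum_k\pr(d_{1k}=s)$. So $\sigma$ and $\sigma'$ differ by mass $b_n$ on each of the two axes and by mass $b_n$ off the axes. Now \eqref{eq:LeCam}, \eqref{eq:CP} and \eqref{eq:U} yield
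\begin{equation}\label{eq:TV2}
 \dtv(\law(S_1,S_2),\bar f_{1,n}\otimes\bar f_{1,n})\le4\lambda_n\eps_n+3b_n\le7\lambda_n\eps_n+3\pi_n.
\end{equation}
As $(B_1,B_2)$ is independent of $(S_1,S_2)$, the same bound applies to the distance between $\law(1+B_1+S_1,1+B_2+S_2)$ and $\bar f_{2,n}$.

This vector differs from $(T_1,T_2)$ only if $\xi_K\ne0$. Because $U_k$ is a nondecreasing function of $Z_k$, we have $\E Z_k\,\E U_k\le\E Z_kU_k$, and so
\begin{equation}\label{eq:TV3}
 \pr(\xi_K\ne0)\le\sum_k\frac{\E Z_k}{n\lambda_n}\,2\E U_k\le2\eps_n.
\end{equation}
Lastly, $\frac{(x-2)y}{n-1}\le\frac{(x-1)y}n\le\min\{1,\frac{(x)_2y}n\}$ for $2\le x\le n$, whence $\pi_n\theta_n\le\lambda_n\eps_n$. The sum of \eqref{eq:TV1}, \eqref{eq:TV2} and \eqref{eq:TV3} is thus at most $(2+9\lambda_n)\eps_n+(6+\lambda_n)\pi_n$.
\qed

\subsection{Proof of Theorem~\ref{the:Bound}:(ii)}

Put $\eta=\eps_n+n^{-1}\le2$, and let $C$ denote constants depending only on $\Lambda$. Let $G$ and $H$ be graphs on $[n]$, and let $A(H)$ be the set of nonisolated nodes of $H$. Adding $H$ to $G$ creates at most $2|E(H)|$ directed links, and changes the term of an old link only if that link meets $A(H)$. Thus
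\begin{equation}\label{eq:Add}
 |\Sigma_\phi(G\cup H)-\Sigma_\phi(G)|\le2|E(H)|+2\sum_{i\in A(H)}\deg_G(i).
\end{equation}

Let $\check H_k=H_k$ if $Z_k\le n$, and let $\check H_k$ be empty otherwise. Let $\check G$ be the union of the $\check H_k$. Restore the deleted layers one at a time. By \eqref{eq:Add}, restoring layer $k$ changes the sum by at most $\sum_id_{ik}(1+2\sum_{l\ne k}d_{il})$. By independence and \eqref{eq:U},
\begin{equation}\label{eq:Trunc}
 \E|\Sigma_\phi-\Sigma_\phi(\check G)|\le(1+2\lambda_n)\sum_k\E Z_k1(Z_k>n)\le Cn\eps_n.
\end{equation}

Let $W_k=2|E(\check H_k)|$ and $\check S_i=\sum_k\deg_{\check H_k}(i)$. Then $\sum_k\E W_k\le n\lambda_n$ and
\[
 \sum_k\E W_k^2\le\sum_k\E(Z_k^2+2Z_k)1(Z_k\le n)\le Cn^2\eta.
\]
Exchangeability gives $\E\deg_{\check H_k}(1)^2\le\E W_k^2/n$. By independence of the layers,
\[
 \E\check S_1^2\le\lambda_n^2+Cn\eta\le Cn\eta,\qquad \E\Big(\sum_kW_k\Big)^2\le Cn^2.
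\]
For $c_i\ge0$ and a uniformly random set $A\subset[n]$ of a given size at most $w$,
\[
 \E\Big(\sum_{i\in A}c_i\Big)^2\le\frac wn\sum_ic_i^2+\frac{w^2}{n^2}\Big(\sum_ic_i\Big)^2.
\]
Let $\check G_{-k}$ be the union of the $\check H_l$ with $l\ne k$. We apply the last bound to $A=A(\check H_k)$, $w=W_k$ and $c_i=\deg_{\check G_{-k}}(i)\le\check S_i$, conditionally on $W_k$, $|A|$ and the other layers. Note that $W_k$ is independent of the $c_i$.

The Efron--Stein inequality \cite[Theorem 3.1]{BLM} states that $\Var F\le\sum_k\E(F-F_k)^2$ when $F$ is a function of independent variables and $F_k$ is a function of all but the $k$-th. With $F_k=\Sigma_\phi(\check G_{-k})$ and \eqref{eq:Add}, it gives
\[
 \Var\Sigma_\phi(\check G)\le\sum_k\Big(2\E W_k^2+8\E W_k\,\E\check S_1^2+\frac{8}{n^2}\E W_k^2\,\E\Big(\sum_lW_l\Big)^2\Big)\le Cn^2\eta.
\]
Together with \eqref{eq:Trunc}, this shows that
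\begin{equation}\label{eq:Conc}
 \E|\Sigma_\phi-\E\Sigma_\phi|\le Cn\sqrt\eta.
\end{equation}
By \eqref{eq:Ratio},
\[
 \Big(\int\phi\,d\hat f_{2,n}-\int\phi\,df_{2,n}\Big)\E\Sigma_1=(\Sigma_\phi-\E\Sigma_\phi)-(\Sigma_1-\E\Sigma_1)\int\phi\,d\hat f_{2,n}.
\]
Apply \eqref{eq:Conc} to $\phi$ and to $1$, and use $\E\Sigma_1\ge n/(2\Lambda)$ from \eqref{eq:Links}. This proves the claim with $f_{2,n}$ in place of $\bar f_{2,n}$. By part (i), the two differ by at most $C\eta$ in total variation.
\qed

\subsection{Proof of Theorem~\ref{the:Main}:(i)}

Weak convergence implies that $\liminf\lambda_n\ge\mu P_{21}$. At most $ns$ directed links start from a node of degree $s$, so \eqref{eq:Ratio} and \eqref{eq:Links} give
\begin{equation}\label{eq:Escape}
 \sum_tf_{2,n}(s,t)\le\frac{2s}{\min\{\lambda_n,n-1\}}.
\end{equation}
This proves the assertion for $P_{21}=\infty$. From now on $P_{21}<\infty$.

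\paragraph{Sufficiency.}
If $P^{(n)}_{21}\to P_{21}$, then $\lambda_n\to\lambda$ and $(x)_2y$ is uniformly integrable under $P^{(n)}$. Hence $Q_n\to Q$ weakly. Tightness of $(Q_n)$ gives $\eps_n\to0$. Also $\law(B_1,B_2)\to\law(D_1',D_2')$, and then $\|\nu_n-\nu\|_1\to0$ by \eqref{eq:nu}. By \eqref{eq:CP}, $\bar f_{1,n}\to\bar f_1$ and $\bar f_{2,n}\to\bar f_2$. Theorem~\ref{the:Bound}:(i) now gives $f_{2,n}\to\bar f_2$. We record that, by \eqref{eq:TV2}, \eqref{eq:LinkProb} and \eqref{eq:Conc}, in this case also
\begin{equation}\label{eq:Record}
 \law(S_1,S_2)\to\bar f_1\otimes\bar f_1,\qquad\Sigma_1/n\to\lambda\ \text{ in probability}.
\end{equation}

\paragraph{Necessity.}
Assume that $f_{2,n}\to\bar f_2$. By \eqref{eq:Escape}, $\lambda_n$ is bounded. Suppose for a contradiction that $\lambda_n\to\lambda+\kappa$ with $\kappa>0$ along a subsequence. All limits below are taken along it.

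\emph{Step 1: generating functions.}
Since $\pi_n\to0$, \eqref{eq:Sandwich} and \eqref{eq:TV0} show that $B_1$ is tight. As $B_1\le n$, we get $\theta_n=o(n)$, and \eqref{eq:TV1} yields $\law(T_1,T_2)\to\bar f_2$. For $z\in[0,1]^2$ write $z^{(s,t)}=z_1^sz_2^t$, with $0^0=1$. Let
\[
 \Gamma=\E z^{(D_1,D_2)}\ge e^{-2\lambda},\qquad\Phi=\E z^{(D_1',D_2')},
\]
and let $g_k=\E z^{\xi_k}$ and $c_k=\lambda_n\E[z^{(B_1,B_2)}1(K=k)]$. These are all functions of $z$. For every $z$,
\begin{equation}\label{eq:GF1}
 \sum_kc_k\prod_{l\ne k}g_l=\lambda_n\E z^{(T_1-1,T_2-1)}\to(\lambda+\kappa)\Gamma\Phi.
\end{equation}

\emph{Step 2: removing the small layers.}
For fixed $L$, the function $(x)_2y1(x\le L)$ is bounded and continuous. So we may choose $L=L_n\to\infty$ so slowly that $L^2=o(n)$ and
\begin{equation}\label{eq:Split}
 \frac1n\sum_k\E Z_k1(X_k\le L)\to\lambda,\qquad\frac1n\sum_k\E Z_k1(X_k>L)\to\kappa.
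\end{equation}
Let $g_k^-$ and $g_k^+$ be the generating functions of $\xi_k1(X_k\le L)$ and $\xi_k1(X_k>L)$. Split $c_k=c_k^-+c_k^+$ according to whether $X^\circ\le L$ or $X^\circ>L$. Then $g_k^-g_k^+-g_k=(1-g_k^-)(1-g_k^+)$, and
\[
 1-g_k^-\le\frac{2L}n,\qquad\sum_k(1-g_k^+)\le2\lambda_n,\qquad c_k^-\le\frac{L^2}n,\qquad\sum_kc_k\le\lambda_n,
\]
where the third bound uses \eqref{eq:Type}. Recall that $|\prod u_l-\prod v_l|\le\sum|u_l-v_l|$ for numbers in $[0,1]$. It follows that the left side of \eqref{eq:GF1} equals
\[
 \Big(\prod_lg_l^-\Big)\Big(\sum_kc_k^-\prod_lg_l^++\sum_kc_k^+\prod_{l\ne k}g_l^+\Big)+O(L^2/n).
\]
By \eqref{eq:Split}, the sufficiency part applies to the model in which all layers larger than $L$ are replaced by empty ones. This gives $\sum_kc_k^-\to\lambda\Phi$ and, by \eqref{eq:Record}, $\prod_lg_l^-\to\Gamma$. Dividing by $\Gamma$, we obtain
\begin{equation}\label{eq:GF2}
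 \lambda\Phi\prod_lg_l^++\sum_kc_k^+\prod_{l\ne k}g_l^+\to(\lambda+\kappa)\Phi.
\end{equation}

\emph{Step 3: the large layers are mixed Poisson.}
By the tightness of $B_1$,
\[
 \gamma_n:=\E[Y^\circ1(X^\circ>L)]=\E\Big[\frac{B_1}{X^\circ-2}1(X^\circ>L)\Big]\le\E\min\Big\{1,\frac{B_1}{L-2}\Big\}\to0.
\]
Let $R_{ik}=(X_k-1)Y_k1(X_k>L,\,i\in V(H_k))$, and define
\begin{align*}
 \tilde g_k(z)&=\E e^{-(1-z_1)R_{1k}-(1-z_2)R_{2k}},\\
 \tilde c_k(z)&=n^{-1}\E\big[Z_k1(X_k>L)e^{-(2-z_1-z_2)(X_k-1)Y_k}\big].
\end{align*}
Condition on the type and the node set of $H_k$, and resample the indicator of the link $\{1,2\}$ where it is counted in $d_{2k}$. This changes $\xi_k$ with overall probability at most $2p_k$. It makes the two coordinates conditionally independent, the $i$-th being $\Bin(X_k-1,Y_k)$ if $i\in V(H_k)$ and zero otherwise. By \eqref{eq:LeCam}, $\Bin(x-1,y)$ is within $(x-1)y^2$ of $\Poi((x-1)y)$. With \eqref{eq:Type} we get
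\[
 \sum_k|g_k^+-\tilde g_k|\le2\pi_n+\frac2n\sum_k\E Z_kY_k1(X_k>L)=2\pi_n+2\lambda_n\gamma_n\to0.
\]
Next, for $v\in[0,1]$ and integers $r\ge1$,
\[
 0\le e^{-rv}-(1-v)^r\le\tfrac12rv^2e^{-(r-1)v}\le\tfrac v2,\qquad0\le e^{-rv}-e^{-(r+1)v}\le v,
\]
so $|(1-v)^r-e^{-(r+1)v}|\le v$. Taking $r=X_k-2$ and $v=(1-z_i)Y_k$, and using \eqref{eq:Type} again, we get $\sum_k|c_k^+-\tilde c_k|\le2\lambda_n\gamma_n\to0$. Thus, with
\[
 A_n=\prod_l\tilde g_l,\qquad F_n=\sum_k\tilde c_k\prod_{l\ne k}\tilde g_l,
\]
relation \eqref{eq:GF2} becomes
\begin{equation}\label{eq:GF3}
 \lambda\Phi A_n+F_n\to(\lambda+\kappa)\Phi\qquad\text{pointwise on }[0,1]^2.
\end{equation}

\emph{Step 4: convexity.}
Since $0\le A_n\le1$ and $\kappa>0$, \eqref{eq:GF3} shows that $\Phi$ is the pointwise limit of
\[
 \frac{F_n}{\lambda+\kappa-\lambda A_n}=\sum_{j\ge0}\frac{\lambda^j}{(\lambda+\kappa)^{j+1}}F_nA_n^j.
\]
Nonnegative mixtures of the functions $z\mapsto e^{-(1-z_1)r_1-(1-z_2)r_2}$ are convex, and this class is closed under sums and products. Hence every $F_nA_n^j$ is convex, and so is $\Phi$. By symmetry $\Phi(\frac12,\frac12)\le\Phi(0,1)$, that is,
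\[
 \E\big(1-Y'+\tfrac14Y'^2\big)^{X'-2}\le\E(1-Y')^{X'-2}.
\]
Because $Y'>0$ almost surely, this forces $X'=2$ almost surely. So $\Phi\equiv1$.

Now \eqref{eq:GF3} reads $\lambda A_n+F_n\to\lambda+\kappa$. Here $A_n\le1$, and $F_n\le\kappa+o(1)$ by \eqref{eq:Split}. Therefore $A_n(0,1)\to1$ and $F_n(0,1)\to\kappa$. On the other hand,
\[
 \frac d{dt}\tilde g_k(t,1)=\E[R_{1k}e^{-(1-t)R_{1k}}]=\tilde c_k(t,1),
\]
so $\frac d{dt}A_n(t,1)=F_n(t,1)$. As $F_n(t,1)$ is nondecreasing in $t$,
\[
 1-A_n(0,1)=\int_0^1F_n(t,1)\,dt\ge F_n(0,1).
\]
In the limit this gives $0\ge\kappa$, a contradiction. Hence $\lambda_n\to\lambda$.
\qed

\subsection{Proof of Theorem~\ref{the:Main}:(ii)}

If $P^{(n)}_{21}\to P_{21}$, then $\eps_n\to0$ and $\bar f_{2,n}\to\bar f_2$, as shown above. Theorem~\ref{the:Bound}:(ii) gives $\E|\hat f_{2,n}(u)-\bar f_2(u)|\to0$ for each $u\in\Z_+^2$. By dominated convergence,
\[
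 \E\dtv(\hat f_{2,n},\bar f_2)=\sum_u\E\big(\bar f_2(u)-\hat f_{2,n}(u)\big)_+\to0.
\]

It remains to prove the equivalence. Suppose first that the types are deterministic, so that $\hat P^{(n)}=P^{(n)}$. One direction has just been shown. For the other, $\Sigma_1$ is at most $(n)_2$ and at most $\sum_k2|E(H_k)|$. Thus
\[
 \E\Sigma_1^2\le\min\{n^2(n-1)^2,\ n^2\lambda_n^2+2n\lambda_n\}=O\big((\E\Sigma_1)^2\big)
\]
by \eqref{eq:Links} and $\liminf\lambda_n>0$. If $\dtv(\hat f_{2,n},\bar f_2)\to0$ in probability, then \eqref{eq:Ratio} and the Cauchy--Schwarz inequality give
\[
 \dtv(f_{2,n},\bar f_2)\le\frac{\E[\Sigma_1\dtv(\hat f_{2,n},\bar f_2)]}{\E\Sigma_1}\to0.
\]
Part (i) then implies that $P^{(n)}_{21}\to P_{21}$. All these arguments remain valid along subsequences.

For random types, realize all the models on one probability space. For bounded continuous $g$, the variable $\int g\,d\hat P^{(n)}$ has mean $\int g\,dP^{(n)}$ and variance $O(1/m)$. So $\hat P^{(n)}\to P$ weakly in probability. Let $\Delta_n$ be the conditional mean of $\dtv(\hat f_{2,n},\bar f_2)$ given the types. This distance tends to zero in probability exactly when $\Delta_n$ does. Take any subsequence on which $\hat P^{(n)}\to P$ almost surely. By the deterministic case, the events $\{\Delta_n\to0\}$ and $\{\hat P^{(n)}_{21}\to P_{21}\}$ along it agree almost surely. The subsequence criterion for convergence in probability completes the proof.
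\qed

\subsection{Proof of Theorem~\ref{the:Main}:(iii)}

By part (i), either side of the claimed equivalence implies that $P^{(n)}_{21}\to P_{21}$, $f_{2,n}\to\bar f_2$ and $Q_n\to Q$. So we assume these. The convergence of the integrals is then equivalent to uniform integrability of $s^p$ under $f_{2,n}$. The condition on $M_p$ is equivalent to uniform integrability of $\Theta^p$. We show that both are equivalent to uniform integrability of $B_1^p$.

For nondecreasing $\psi\ge0$, Lemma~\ref{lem:Plant} and \eqref{eq:Sandwich} give
\begin{equation}\label{eq:Monotone}
 (1-\pi_n)\E\psi(B_1)\le\int\psi(s)\,f_{2,n}(ds,dt)\le(1+\pi_n)\E\psi(1+B_1+S_1).
\end{equation}
Take $\psi(s)=s^p1(s>u)$. By the left inequality, uniform integrability of $s^p$ implies that of $B_1^p$. Conversely, let $B_1^p$ be uniformly integrable. By \eqref{eq:SizeBias} and \eqref{eq:Sandwich},
\[
 \E S_1^{p+1}\le3^p\lambda_n\Big(1+\E B_1^p+(\E S_1^{p+1})^{p/(p+1)}\Big).
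\]
So the finite numbers $\E S_1^{p+1}$ are bounded in $n$. Hence $(1+B_1+S_1)^p$ is uniformly integrable, and the right inequality in \eqref{eq:Monotone} applies.

Given the type, $B_1$ is binomial with mean $\Theta$. Its $q$-th moment is therefore at most $C_q(1+\Theta)^q$ for every $q>0$. By Chebyshev's inequality, $B_1\ge\Theta/2$ with conditional probability at least $\frac12$ when $\Theta\ge8$. For $u\ge4$ and $w>0$ we obtain
\begin{align*}
 2^{-p-1}\E\Theta^p1(\Theta\ge2u)&\le\E B_1^p1(B_1\ge u)\\
 &\le C_p\E(1+\Theta)^p1(\Theta>w)+C_{p+1}(1+w)^{p+1}/u.
\end{align*}
Thus $B_1^p$ is uniformly integrable if and only if $\Theta^p$ is. This proves the equivalence.

For integer $p$ we have $P^{(n)}_{p+2,p+1}/P^{(n)}_{21}=\E(X^\circ-2)_p(Y^\circ)^p$. The inequalities $(r)_py^p\le(ry)^p\le2^p(r)_py^p+(2p)^p$, for $r\in\Z_+$ and $y\in[0,1]$, show that this variable is uniformly integrable exactly when $\Theta^p$ is.

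For the empirical claim, let $\phi_u=|\phi|1(\max\{s,t\}>u)$. By \eqref{eq:Ratio} and \eqref{eq:Links}, $\E\Sigma_{\phi_u}/n\le\lambda_n\int\phi_u\,df_{2,n}$. This tends to zero as $u\to\infty$, uniformly in $n$. By \eqref{eq:Record} and Markov's inequality, $\int\phi_u\,d\hat f_{2,n}$ is small in probability for large $u$ and $n$. Part (ii) handles the bounded function $\phi1(\max\{s,t\}\le u)$.
\qed

\subsection{Proof of Theorem~\ref{the:Infinite}}

Number the layers by decreasing size, and put $X_j=0$ for $j>m$. We have $m\pr(X>ux_n)\to u^{1-\alpha}$ for $u>0$, and $x_n=o(n)$. By the classical limit theorem for upper order statistics (see \cite{LWZ}), $(X_j/x_n)_{j\ge1}$ converges in distribution to $(\zeta_j)_{j\ge1}$ in the product topology. The series $\sum_j\zeta_j^{2-\beta}$ converges almost surely, since $2-\beta>\alpha-1$. Moreover, for $\delta>0$,
\[
 \limsup_n\frac1{x_nt_n}\E\sum_kZ_k1(X_k\le\delta x_n)\le C\delta^{3-\alpha-\beta}.
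\]
Consequently, jointly in distribution,
\begin{equation}\label{eq:Order}
 \frac{X_j}{x_n}\to\zeta_j\quad(j\ge1),\qquad\frac1{x_nt_n}\sum_kZ_k\to\sum_j\zeta_j^{2-\beta}.
\end{equation}
The ordered sizes determine the conditional law of $G_n$. By Skorohod's representation theorem, it suffices to treat deterministic sizes satisfying \eqref{eq:Order} for fixed $\zeta_1>\zeta_2>\dots>0$ with $\sum_j\zeta_j^{2-\beta}<\infty$, and to prove convergence in probability. Then $Z_j\sim\zeta_j^{2-\beta}x_nt_n$, $t_n\to\infty$, $\lambda_n=O(x_nt_n/n)=o(t_n)$, and $\pi_n\to0$.

Fix $j$ and $\delta>0$. Call a directed link of $H_j$ \emph{good} if it lies in no other layer and both its endpoints have degrees in $G_n$ within $\delta t_n$ of $\zeta_j^{1-\beta}t_n$. Condition on $\{1,2\}\in E(H_j)$. The degrees of 1 and 2 in $H_j$ are then distributed as $1+\Bin(X_j-2,Y_j)$, which is $(\zeta_j^{1-\beta}+o_\pr(1))t_n$. The other layers add to each degree an amount with mean at most $\lambda_n=o(t_n)$, and they link $\{1,2\}$ with probability at most $\pi_n$. So the expected number of directed links of $H_j$ that are not good is $o(Z_j)$. Also, $2|E(H_j)|/Z_j\to1$ in probability.

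By \eqref{eq:Order}, the layers with $j>J$ have on average $(\sum_{j>J}\zeta_j^{2-\beta}+o(1))x_nt_n$ directed links in total. Letting $n\to\infty$, then $\delta\to0$, and then $J\to\infty$, we conclude that
\begin{equation}\label{eq:Quenched}
 \frac{\Sigma_{\phi(\cdot/t_n)}}{x_nt_n}\to\sum_j\zeta_j^{2-\beta}\phi(\zeta_j^{1-\beta},\zeta_j^{1-\beta})\quad\text{in probability}.
\end{equation}
Dividing by the same relation for $\phi=1$ proves the theorem.
\qed

\subsection{Proof of Theorem~\ref{the:Assortativity}}

(i) By Theorem~\ref{the:Main}:(iii) with $p=2$, both coefficients converge to $\Cor(\bar f_2)$. This is evaluated as in \cite[Proposition 1]{BKL}. Binomial moments give
\[
 \E D_1'=\frac{P_{32}}{P_{21}},\qquad\E D_1'^2=\frac{P_{43}+P_{32}}{P_{21}},\qquad\E D_1'D_2'=\frac{P_{43}+P_{33}}{P_{21}},
\]
and \eqref{eq:nu} gives $\Var D_1=\sum_ss^2\nu(s)=\mu(P_{21}+P_{32})$. Dividing the covariance of $D_1'$ and $D_2'$ by $\Var D_1+\Var D_1'$ yields the formula.

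(ii) Let $e(f)$ and $v(f)$ be the marginal mean and variance of a symmetric law $f$. When $v(f)>0$,
\begin{equation}\label{eq:OneMinus}
 1-\Cor(f)=\frac{\int(s-t)^2\,df}{2v(f)}.
\end{equation}
By \eqref{eq:Sandwich}, $|D_1^\circ-D_2^\circ|\le|B_1-B_2|+S_1+S_2$. Here $\E(B_1-B_2)^2\le2\theta_n$, and $\E S_1^2\le\lambda_n(1+\theta_n+\lambda_n)$ by \eqref{eq:SizeBias}. So \eqref{eq:Compare} gives
\begin{equation}\label{eq:Diff}
 \int(s-t)^2\,df_{2,n}\le6(1+\pi_n)\big(\theta_n+\lambda_n(1+\theta_n+\lambda_n)\big).
\end{equation}

Since $P_{43}=\infty$, we have $\int s^2\,d\bar f_2=\infty$. Let $f_n$ be any finitely supported laws converging to $\bar f_2$. Then $w_n=\int s^2\,df_n\to\infty$, and $e(f_n)\le u+\sqrt{w_nf_n(s>u)}$ for every $u>0$. By tightness $e(f_n)^2=o(w_n)$, and so $(1+e(f_n))/v(f_n)\to0$. This applies to $f_{2,n}$, and in probability to $\hat f_{2,n}$. By \eqref{eq:OneMinus}, it suffices to show that $\int(s-t)^2\,df$ is at most of order $1+e(f)$ in each case. For $f_{2,n}$ this follows from \eqref{eq:Diff}, because $(1-\pi_n)\theta_n\le e(f_{2,n})$ by \eqref{eq:Monotone}.

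For $\hat f_{2,n}$, recall that $\hat P^{(n)}\to P$ and $\hat P^{(n)}_{21}\to P_{21}$ in probability. Passing to almost surely convergent subsequences and conditioning, we may assume that the types are deterministic. By \eqref{eq:Diff}, \eqref{eq:Ratio}, \eqref{eq:Record} and Markov's inequality, $\int(s-t)^2\,d\hat f_{2,n}=O_\pr(1+\theta_n)$. It remains to prove that $\theta_n=O_\pr(1+e(\hat f_{2,n}))$.

Discard the layers with $X_k<2$. Let $W_k=2|E(H_k)|$, and let $W_k'$ count the directed links of $H_k$ that also lie in another layer. Then
\[
 n\lambda_n\theta_n=\sum_k(X_k)_3Y_k^2\le\sum_k\frac{Z_k^2}{X_k}\le3\sum_k\frac{(W_k-W_k')^2+W_k'^2+(Z_k-W_k)^2}{X_k}.
\]
Let $d'_{ik}$ count the links at $i$ that lie only in $H_k$. By the Cauchy--Schwarz inequality within each layer,
\[
 \sum_k\frac{(W_k-W_k')^2}{X_k}\le\sum_k\sum_id_{ik}'^2\le\sum_i\deg_{G_n}(i)^2=\Sigma_1\,e(\hat f_{2,n}).
\]
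Since $W_k'/X_k\le n-1$ and $\E W_k'\le\pi_nZ_k$, we have $\E W_k'^2/X_k\le\lambda_nZ_k$. Also $\E(Z_k-W_k)^2/X_k\le Z_k$. Hence $n\lambda_n\theta_n\le3\Sigma_1e(\hat f_{2,n})+O_\pr(n)$, and \eqref{eq:Record} gives the required bound.

(iii) Take deterministic sizes satisfying \eqref{eq:Order}, as in the previous proof. Then $\theta_n\le\max_kX_kY_k=O(t_n)$ and $\lambda_n=o(t_n)$, so the bound \eqref{eq:Diff} is $o(t_n^2)$. By \eqref{eq:Quenched}, $\Sigma_1/(n\lambda_n)\to1$ in probability. Markov's inequality and \eqref{eq:Ratio} now give $\int(s-t)^2\,d\hat f_{2,n}=o_\pr(t_n^2)$. The limit in \eqref{eq:Quenched} has more than one atom, so for some $c>0$ we have $v(\hat f_{2,n})\ge ct_n^2$ with probability tending to one. The claim follows from \eqref{eq:OneMinus}.
\qed

\subsection{Proof of Theorem~\ref{the:Rank}}

For symmetric laws $f$ and $g$, we have $\dtv(f\otimes f,g\otimes g)\le2\dtv(f,g)$ and $\sup_s|r_f(s)-r_g(s)|\le\dtv(f,g)$. Signs and mid-ranks are bounded, so the covariances and variances defining $\rhoken$ and $\rhospe$ are continuous in total variation. The variances are positive at $\bar f_2$, because $\nu\ne0$ makes $D_1$ nondegenerate. The claims follow from Theorem~\ref{the:Main}:(i) and (ii).
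\qed

\end{document}
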